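# Quadratic enhancement of the localization length for two interacting particles in a random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the localization length $\lambda_2$ of a bound pair in a weakly disordered Anderson chain, taking the limit of infinite size first. For the long-range interaction $U/(|n-m|+1)$ and every $U\neq0$, we prove that there is an energy outside the two-particle continuum at which $\lambda_2$ is asymptotically proportional to the square of the single-particle length $\lambda_1$. Two particles released on adjacent sites, with no selection of their energy, reach a root-mean-square displacement at least of order $\lambda_1^{7/4}$. Both results also hold for fermions with a nearest-neighbor interaction $|U|>1+\sqrt5$. The bound pair of the Hubbard model shows no enhancement.

---

A single particle on a chain with site energies drawn uniformly from $[-W/2,W/2]$ is localized. At the band center and for small $W$ its localization length is
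$$\lambda_1= 105/W^2, \tag{1}$$
which we use as the reference length. Shepelyansky [1] predicted that two interacting particles (TIP) can travel together over a distance $\lambda_2\propto\lambda_1^2$, and Imry [2] reached the same law by a scaling argument. Frahm *et al.* [3] found an exponent near $1.65$ numerically, and von Oppen *et al.* [4] fitted a quadratic law to Green function data. Römer and Schreiber [5] then extrapolated transfer matrix data at energy $E=0$ to infinite size, for the Hubbard interaction and for $U/(|n-m|+1)$. They concluded that the enhancement is a finite-size effect in both cases.

This conclusion was disputed [6], and later computations do find an enhancement [7–9]. Its growth remains controversial. Frahm [8] supports the quadratic law, whereas Thongjaomayum *et al.* [9] reach $\lambda_2\approx16\lambda_1$ and report slower growth. The rigorous theory [10] establishes localization for strong disorder or weak interaction, and so bounds $\lambda_2$ from above. We know of no proof that $\lambda_2/\lambda_1$ can be unbounded in the Anderson chain with a fixed interaction.

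In this Letter we give such a proof, with the exact exponent, for the long-range Hamiltonian of Ref. [5]. We work at energies where the particles form a bound pair. Such pairs were studied by Dorokhov [11] and, closest to the present work, by Turek and John [12]. The latter computed the single-channel length to lowest order in the disorder and noted its sensitivity to the energy and to the shape and parity of the bound state. The first term of Eq. (5) below is the lattice counterpart of their result. It is also known, for one particle in a correlated potential, that a vanishing Born amplitude leaves a fourth-order Lyapunov exponent [13].

We add three things. We reduce the full two-particle problem, with all closed channels, to an exact product of $2\times2$ matrices. We show that a Coulomb-like interaction of any strength forces a zero of the Born amplitude before a second channel opens. We then prove that the fourth-order term does not vanish there. No numerical input is used.

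---

The Schrödinger equation is
$$\psi_{n+1,m}+\psi_{n-1,m}+\psi_{n,m+1}+\psi_{n,m-1}+[\epsilon_n+\epsilon_m+u(|n-m|)]\psi_{n,m}=E\psi_{n,m}. \tag{2}$$
The $\epsilon_j$ are independent and uniform on $[-W/2,W/2]$, with variance $\sigma^2=W^2/12$. The interaction $u(r)$ is bounded and tends to zero. Symmetric (boson) and antisymmetric (fermion) wave functions decouple, so we take $n\le m$ and put $X=(n+m)/2$, $r=m-n$. Multiplication by $(-1)^{n+m}$ reverses the signs of $E$, $u$ and $\epsilon$. It therefore suffices to consider the top of the spectrum, and $U>0$ in the examples.

Without disorder, the relative motion at total momentum $Q$ is governed by
$$h_Q=2\cos(Q/2)\,A+u,\qquad (Af)_r=f_{r+1}+f_{r-1}.$$
For fermions $r\geq1$ and $f_0=0$. For bosons $r\geq0$, and the bond between $r=0$ and $r=1$ carries a factor $\sqrt2$.

Let $\mathcal E(Q)$ be the top of the spectrum of $h_Q$, and assume $\mathcal E(0)>4$. Let $E_c\geq4$ be the top of the remaining spectrum of $h_0$. We call $K\in(0,\pi)$ a *single-channel* momentum if $E=\mathcal E(K)>E_c$. Then $E$ is a simple eigenvalue of $h_K$ with a positive normalized eigenvector $f$, and $E>\sup u$. The speed and the form factor of the pair are
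$$v=-\mathcal E'(K)=\sin(K/2)\langle f,Af\rangle>0,\qquad F(K)=\sum_rf_r^2\cos Kr. \tag{3}$$

We keep the disorder on the sites $1,\dots,M$ and let $\mathcal T_M$ be the transmission probability of a pair incident from the clean chain. The two-particle localization length is defined by
$$\frac1{\lambda_2}=-\lim_{M\to\infty}\frac{\ln\mathcal T_M}{2M}. \tag{4}$$
In all estimates involving $W$, the momentum $K$ ranges over a compact set of single-channel momenta not containing $\pi/2$, and $W$ is small. Constants depend only on this set and on $u$. We write $\Delta=W|F|+W^2$ and denote the disorder average by $\mathbb E$. Our results are as follows.

**(i)** *For either statistics, the limit (4) exists almost surely, is not random, and satisfies*
$$\frac{v^2}{\lambda_2}=\frac{F^2W^2}{6}+DW^4+O(W\Delta^2), \tag{5}$$
*with $D\geq0$ given by Eq. (22).*

**(ii)** *For fermions with $u(r)=U/(r+1)$ and any $U>0$, there is a single-channel momentum $K_*\in(0,\pi/2)$ at which $F=0$ and $D>0$. Hence, at $E_*=\mathcal E(K_*)$,*
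$$\lambda_2=C_U\,\lambda_1^2\,[1+O(W)],\qquad 0<C_U<\infty. \tag{6}$$

**(iii)** *For the same interaction, with disorder on the whole infinite chain and the particles started at $(n,m)=(-1,0)$, there is $c>0$ such that*
$$\sup_t\,\mathbb E\,\mathrm{Prob}_t\big(|X|\geq\tfrac12W^{-4}\big)\geq cW,\qquad \sup_t\big(\mathbb E\langle X^2\rangle_t\big)^{1/2}\geq c\,\lambda_1^{7/4}. \tag{7}$$

Ref. [5] imposes no exchange symmetry, so its model contains the fermion sector. Distinguishable particles on adjacent sites have weight $1/2$ in that sector, and (7) holds for them too.

---

We begin with the transfer matrix. Write the Hamiltonian as $H=H_0+\sum_j\epsilon_jN_j$ with $N_j=\delta_{n,j}+\delta_{m,j}$. Let $\Psi=(\psi_+,\psi_-)$ be the row of the two clean waves $\psi_\pm=e^{\pm iKX}f_r$.

For $Q\in[-\pi,\pi]$ the operator
$$h_Q-E=\cos(Q/2)\,(h_0-E)-[1-\cos(Q/2)]\,(E-u)$$
is uniformly negative on the orthogonal complement of the top eigenvector of $h_0$. Thus $E$ lies in the spectrum of $h_Q$ only for $Q=\pm K$. The family $e^{\delta_2r}h_Qe^{-\delta_2r}$ is analytic in $(Q,\delta_2)$. Its isolated eigenvalue does not depend on $\delta_2$, because imaginary $\delta_2$ gives a unitary transformation [14].

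Since $v\neq0$, analytic perturbation theory provides a $\delta>0$ with two properties. First, $e^{2\delta r}f$ is square summable. Second, for $|\delta_2|\le2\delta$ the operator $e^{\delta_2r}(E-h_Q)^{-1}e^{-\delta_2r}$ is analytic in $|\mathrm{Im}\,Q|\le\delta$, apart from simple poles at $\pm K$ modulo $2\pi$. The residues of $(E-h_Q)^{-1}$ at $\pm K$ are $\pm ff^T/v$. We define
$$R(X,r;X',r')=\int_{-\pi+i\delta}^{\pi+i\delta}\frac{dQ}{2\pi}\,e^{iQ(X-X')}\,(E-h_Q)^{-1}_{rr'} . \tag{8}$$
This kernel is real and inverts $E-H_0$. The integrand is $2\pi$-periodic, and the adjoint kernel $R^\dagger$ is the same integral along $\mathrm{Im}\,Q=-\delta$. The residue theorem gives
$$R-R^\dagger=\Psi J\Psi^\dagger,\qquad J=-\frac iv\begin{pmatrix}1&0\\0&-1\end{pmatrix}. \tag{9}$$

By Plancherel's theorem, $R$ is bounded in the $\ell^2$ norm with weight $e^{\delta_1X+\delta_2r}$ whenever $0<\delta_1\le\delta$ and $|\delta_2|\le2\delta$. The same holds for $R^\dagger$ when $-\delta\le\delta_1<0$. We use
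$$\|\psi\|_j^\pm=\|e^{\pm\delta(m-j)+\delta r}\psi\|,\qquad\|\psi\|_j'=\|e^{\delta(j-n)/2}\psi\|_j^+ .$$
Then $R$ is bounded in $\|\cdot\|^+_j$ and $\|\cdot\|'_j$, and $R^\dagger$ is bounded in $\|\cdot\|_j^-$, uniformly in $j$. Moreover,
$$\|1_{n\le j-k}\,\psi\|_j^+\le e^{-\delta k/2}\|\psi\|_j' . \tag{10}$$

The potential $V_j=\sum_{i=1}^j\epsilon_iN_i$ is bounded by $W$ and is supported on $n\le j$, $m\geq1$. Hence the Neumann series for
$$\Phi_j=\Psi+RV_j\Phi_j$$
converges and gives two solutions of $(H_0+V_j)\phi=E\phi$. In both norms $\|\cdot\|_j^+$ and $\|\cdot\|_j'$,
$$\|1_{n\le j}\Phi_j\|\le C,\qquad\|\Phi_j-\Psi\|\le CW. \tag{11}$$
These bounds hold for every sample, however long.

The source $g_j=V_j\Phi_j$ vanishes for $m<1$, so its norm $\|\cdot\|_j^-$ is finite as well. Equation (9) then gives
$$\Phi_j=\Psi+Rg_j=\Psi\tau_j+R^\dagger g_j,\qquad\tau_j=1+J\Psi^\dagger g_j. \tag{12}$$
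Thus $\Phi_j$ tends to $\Psi$ on the far right and to $\Psi\tau_j$ on the far left, and $\tau_j$ is the transfer matrix of the sample. Using (9) once more,
$$\Phi_i^\dagger(V_j-V_i)\Phi_j=\Psi^\dagger g_j-g_i^\dagger\Psi-g_i^\dagger\Psi J\Psi^\dagger g_j=\tau_i^\dagger J^{-1}\tau_j-J^{-1}.$$

For $i=j$ this is current conservation. The two columns of $\Phi_j$ are complex conjugates, so $\tau_j\in SU(1,1)$ and $\mathcal T_M=|(\tau_M)_{11}|^{-2}$. For $i=j-1$ it yields the exact factorization $\tau_M=T_1\cdots T_M$, with
$$T_j=1+\epsilon_j\,J\,\Phi_{j-1}^\dagger N_j\Phi_j=\begin{pmatrix}\alpha_j&\bar\beta_j\\ \beta_j&\bar\alpha_j\end{pmatrix},\qquad|\alpha_j|^2-|\beta_j|^2=1. \tag{13}$$
Since $N_j$ is supported on $n\le j\le m$, Eq. (11) implies $T_j=1+O(W)$.

To see that the limit (4) exists, define $T_j^\infty$ by (13) with disorder on all sites $i\le j$. By (10) and (11), $\|T_j-T_j^\infty\|\le Ce^{-\delta j/2}$. Products of $j$ such matrices, and their inverses, grow at most like $e^{CWj}$. Hence $\tau_M(T_1^\infty\cdots T_M^\infty)^{-1}$ converges to an invertible matrix. After the phases $e^{\pm iKj}$ of $\Psi$ are removed, the $T_j^\infty$ form a bounded stationary ergodic sequence. By the Furstenberg–Kesten theorem [15], the norm of its product has an almost sure, nonrandom growth rate. By bounded convergence we may compute this rate from the disorder average.

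---

We now evaluate the product (13) by the phase averaging of Pastur and Figotin [16], carried to higher order. Put $\omega=e^{2iK}$ and $\rho_j=\omega^{-j}\beta_j/\alpha_j$.

The Neumann series expands $\alpha_j$ and $\rho_j$ in powers of $\epsilon_j,\epsilon_{j-1},\dots$, where $\epsilon_i=0$ for $i\le0$. The remainder after degree $d$ is $O(W^{d+1})$. The coefficients do not depend on $j$, and every nonconstant monomial contains $\epsilon_j$. A monomial of fixed degree that contains $\epsilon_{j-k}$ has a coefficient $O(e^{-\delta k/2})$. This follows by using $\|\cdot\|_j'$ up to the factor $N_{j-k}$, applying (10) there, and using $\|\cdot\|_j^+$ afterwards.

We have $\langle\psi_+,N_j\psi_+\rangle=2$ and $\langle\psi_-,N_j\psi_+\rangle=2F\omega^j$. With $a_k=\langle\psi_-,N_0RN_{-k}\psi_+\rangle$, this gives
$$\rho_j=\frac{i\epsilon_j}v\Big[2F+a_0\epsilon_j+2\sum_{k\geq1}a_k\epsilon_{j-k}\Big]+O(W\Delta), \tag{14}$$
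so that $\rho_j=O(\Delta)$. Let $\mathbb E_j$ be the average over $\epsilon_j$ alone. Odd powers of $\epsilon_j$ drop out, and
$$\mathbb E_j\rho_j=\sigma^2\Big[c_0+\sum_{k\geq1}c_k\epsilon_{j-k}\Big]+O(W^4). \tag{15}$$
Here $c_0=ia_0/v+O(|F|)$ and $c_k=O(e^{-\delta k/2})$. The error is the average of the quartic terms plus $O(W^5)$. Similarly, $\bar\alpha_j/\alpha_j=1+4i\epsilon_j/v+O(W^2)$, and $\mathbb E_j[\bar\alpha_j/\alpha_j]$ equals a nonrandom constant $1+O(W^2)$ up to $O(W^3)$.

Let $T_j$ act from the right on row vectors $(\zeta,\bar\zeta)$, so that $\zeta_j=\alpha_j\zeta_{j-1}+\beta_j\bar\zeta_{j-1}$. The phase $s_j=\omega^j\bar\zeta_{j-1}/\zeta_{j-1}$ depends only on the $\epsilon_i$ with $i<j$. It obeys
$$\frac{|\zeta_j|^2}{|\zeta_{j-1}|^2}=\frac{|1+\rho_js_j|^2}{1-|\rho_j|^2}, \tag{16}$$
$$s_{j+1}=\omega\,\frac{\bar\alpha_j}{\alpha_j}\,\frac{s_j+\bar\rho_j}{1+\rho_js_j}=\omega\Big[\frac{\bar\alpha_j}{\alpha_j}s_j+\bar\rho_j-\rho_js_j^2\Big]+O(W\Delta). \tag{17}$$
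In particular,
$$s_{j+1}=\omega s_j+O(W),\qquad\mathbb E_js_{j+1}=\omega s_j+O(W^2). \tag{18}$$

We first record a moment bound needed for (iii). The quantity
$$Y_j=\sigma^2s_j\Big[\frac{c_0}{1-\omega}+\sum_{k\geq1}\epsilon_{j-k}\sum_{l\geq0}\omega^lc_{k+l}\Big]=O(W^2)$$
satisfies $\mathbb E_j[\rho_js_j+Y_{j+1}]=Y_j+O(W^4)$, by (15) and (18). By (16), the mean of $(1+2\,\mathrm{Re}\,Y_{j+1})|\zeta_j|^2$ therefore changes by a factor $1+O(\Delta^2)$ in each step. The recursion may be started at any site with any $\zeta$, so
$$\mathbb E\,\|T_{k+1}\cdots T_j\|^2\le C\,e^{C\Delta^2(j-k)}. \tag{19}$$

Next, let $\mathrm{Av}$ denote $M^{-1}\sum_{j=1}^M\mathbb E$, omitting terms that vanish as $M\to\infty$. Since $\omega\neq1$ and $\omega^2\neq1$, Eq. (18) gives $\mathrm{Av}\,s_j=O(W)$ and $\mathrm{Av}\,s_j^2=O(W)$. Let $\Pi_j$ be a monomial of degree $d$ in $\epsilon_{j-k},\dots,\epsilon_j$. It is independent of $s_{j-k}$, and $s_j=\omega^ks_{j-k}+O(kW)$. Hence
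$$\mathrm{Av}(\Pi_js_j^l)=O\big((k+1)W^{d+1}\big),\qquad l=1,2. \tag{20}$$
Applied to the square of (14), this shows that $\mathrm{Av}(\rho_j^2s_j^2)=O(W\Delta^2)$. It also shows that the quartic terms of $\rho_j$ contribute $O(W^5)$ to $\mathrm{Av}(\rho_js_j)$.

For the lower-order terms we average (17), first as it stands and then multiplied by $\epsilon_j$. We obtain
$$\mathrm{Av}\,s_j=\frac{\omega\,\sigma^2\bar c_0}{1-\omega}+O(W\Delta),\qquad\mathrm{Av}(\epsilon_js_{j+1})=O(W\Delta).$$
The second relation in (18) extends the last estimate to $\mathrm{Av}(\epsilon_{j-k}s_j)=O(kW\Delta)$. Since $\mathrm{Re}\,[\omega/(1-\omega)]=-1/2$ and $W^2\le\Delta$, Eq. (15) gives
$$\mathrm{Re}\,\mathrm{Av}(\rho_js_j)=-\tfrac12\sigma^4|c_0|^2+O(W\Delta^2).$$

All these estimates are uniform in $\zeta_0$. The mean of $\ln|\zeta_M|$ over $|\zeta_0|=1$ is $\ln|(\tau_M)_{11}|$. Expanding the logarithm of (16), we find
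$$\frac1{\lambda_2}=\mathrm{Av}\Big[\tfrac12|\rho_j|^2+\mathrm{Re}\big(\rho_js_j-\tfrac12\rho_j^2s_j^2\big)\Big]+O(\Delta^3)=\tfrac12\mathrm{Av}|\rho_j|^2-\tfrac12\sigma^4|c_0|^2+O(W\Delta^2). \tag{21}$$
Inserting (14) and $\mathbb E\epsilon^4-\sigma^4=W^4/180$ gives (5), with
$$D=\frac{|a_0|^2}{360}+\frac1{72}\sum_{k\geq1}|a_k|^2. \tag{22}$$
This proves (i).

To decide when $D>0$, we use (8) to write $a_k=e^{-iKk}\int\frac{dQ}{2\pi}e^{iQk}S(Q)$, where
$$S(Q)=4\sum_{r,r'}f_r\cos\frac{(Q+K)r}2\,(E-h_Q)^{-1}_{rr'}\,f_{r'}\cos\frac{(Q-K)r'}2 . \tag{23}$$
The function $S$ is even and $2\pi$-periodic, and its residues at $\pm K$ are proportional to $F$. At a zero of $F$ the contour can therefore be moved to the real axis, and *$D=0$ would force $S$ to vanish identically*. Letting $Q\to K$ in the pole term of the resolvent gives $S(K)=2F'(K)/v$ at such a zero. Thus $D>0$ at every simple zero of $F$.

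---

Two short-range interactions can be solved explicitly. For bosons with Hubbard interaction the bound state decays as a pure exponential, and
$$E^2=U^2+16\cos^2\frac K2,\qquad v=\frac{4\sin K}E,\qquad F=\frac{U^2}{U^2+4\sin^2K}.$$
The single-channel condition $E>4$ implies $v<1$ and $F>1/2$. By (5), $\lambda_2/\lambda_1\to2v^2/(35F^2)<1/4$ as $W\to0$. The Hubbard pair is thus more strongly localized than a single particle at the band center.

For fermions with $u(r)=U\delta_{r,1}$ and $U>2$, we have $E_c=4$ and $f_r\propto z^r$ with $z=2\cos(K/2)/U$. Then
$$E=U(1+z^2),\qquad F=\frac{(1-z^2)(\cos K-z^2)}{1-2z^2\cos K+z^4}.$$
There is a simple zero at
$$\cos K_*=\frac2{U^2-2},\qquad E_*=\frac{U^3}{U^2-2}. \tag{24}$$
It is single-channel exactly when $U>1+\sqrt5$, and then (6) holds.

---

We turn to long-range interactions, for which no threshold in $U$ appears. Consider fermions and assume that *$r\,u(r)$ is positive and concave on $r\geq1$*. This includes $U/(r+1)$, as well as $U/r^a$ with $0<a\le1$. We show that $F$ has a single-channel zero below $\pi/2$.

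The assumption implies $u(r)\geq u(1)/r$. A slowly varying trial function on $L\le r\le2L$ therefore gains potential energy at least of order $1/L$, at a kinetic cost of order $1/L^2$. This has two consequences. First, $\mathcal E(K)$ is an isolated eigenvalue for every $K<\pi$, and $F$ and the moments of $f^2$ are continuous in $K$. Second, the operator
$$\mathcal B=(E-u)^{-1/2}A\,(E-u)^{-1/2} \tag{25}$$
has infinitely many eigenvalues above its essential spectrum $[-2/E,2/E]$.

The first step is to show that
$$\theta_r=\frac{r\,f_{r+1}}{(r+1)\,f_r}\quad\text{is nonincreasing in }r. \tag{26}$$
This is a lattice version of a comparison with the hydrogen atom due to Baumgartner, Grosse and Martin [17]. The sequence $r(Af)_r/f_r=[Er-ru(r)]/[2\cos(K/2)]$ is convex. For $\tilde f_r=rz^r$ the corresponding sequence is linear. The Wronskian $\mathcal W_r=f_{r+1}\tilde f_r-f_r\tilde f_{r+1}$ starts from $\mathcal W_0=0$ and has the sign of $\theta_r-z$. Its increments have the sign of the difference of the two sequences, which is convex.

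Suppose that $\theta_j<z<\theta_{j+1}$ for some $j$ and $z$. Then one of the first $j$ increments is negative and increment $j+1$ is positive. By convexity all later increments are positive, so $\mathcal W_r\geq\mathcal W_{j+1}>0$ for $r>j$. But then $\theta_r>z$ for $r>j$, so $\tilde f\le Cf$ and $\mathcal W_r\to0$. This contradiction proves (26).

The second step locates a zero of $F$. Let $\langle\cdot\rangle$ be the mean with weights $f_r^2$, and define $b=b(K)>1$ by $\langle r\rangle=(3b^2-1)/(2b)$. The distribution $\tilde p_r\propto r^2[(b-1)/(b+1)]^r$ has the same mean, and its second moment is $3b^2-2$. By (26), $f_r^2/\tilde p_r$ is log-concave. Unless the two distributions coincide, this ratio exceeds $1$ exactly on an interval $[r_1,r_2]$, which is finite because the means agree. Hence $\sum_r(f_r^2-\tilde p_r)(r-r_1)(r-r_2)\le0$, that is,
$$\langle r^2\rangle\le3b^2-2. \tag{27}$$

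By continuity there is $K_1\in(0,\pi/2)$ with $K_1b(K_1)=\pi/2$. For all real $x$ we have $\pi\cos x\le(x-\pi/2)(x-3\pi/2)$; the difference of the two sides has its minima at $\pi/2$ and $3\pi/2$. Therefore
$$F(K_1)\le\frac\pi4\Big[\frac{3b^2-2}{b^2}-\frac{2(3b^2-1)}{b^2}+3\Big]=0.$$
Since $F(0)=1$, there is a zero $K_*\in(0,K_1]$.

The third step shows that $K_1$ is single-channel. As $\mathcal E$ is decreasing, the same then holds for $K_*$. Take $K=K_1$ and put
$$w_r=f_rf_{r+1},\qquad\pi_r=w_r+w_{r-1},\qquad p_r=w_r/\pi_r,\qquad q_r=1-p_r .$$
The Markov operator $(P\chi)_r=p_r\chi_{r+1}+q_r\chi_{r-1}$ is self-adjoint on $\ell^2(\pi)$ and unitarily equivalent to $2\cos(K/2)\,\mathcal B$. Let $\mu<1$ be its second eigenvalue. Because
$$\langle f\chi,(E-h_0)f\chi\rangle=2\langle\chi,[\cos(K/2)-P]\chi\rangle_\pi,$$
it suffices by the min-max principle to prove $\mu<\cos(K/2)$. We adapt Veysseire's harmonic-mean bound on spectral gaps [18].

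Let $\chi$ be the eigenfunction for $\mu$ and put $d_r=\chi_{r+1}-\chi_r$. Then $(1-\mu)\chi_r=q_rd_{r-1}-p_rd_r$, where $q_1=0$, and so
$$w_rd_r=-(1-\mu)\sum_{i\le r}\pi_i\chi_i.$$
By Sturm's oscillation theorem $\chi$ changes sign once, and $\sum_i\pi_i\chi_i=0$. Hence $d$ has a fixed sign, and its mean $\langle d\rangle_w$ with the normalized weights $w$ is not zero.

We have $\sum_rw_rd_r^2=(1-\mu)\|\chi\|_\pi^2$. The identity $(pd-qd')^2=pq(d-d')^2+(p-q)(pd^2-qd'^2)$ then gives
$$(1-\mu)\sum_rw_rd_r^2=\sum_r\pi_rp_rq_r(d_r-d_{r-1})^2+\sum_rw_r\gamma_rd_r^2, \tag{28}$$
with $\gamma_r=2(p_r-p_{r+1})$.

To bound the first sum on the right, put $\tilde d=d-\langle d\rangle_w$. Define $\mathcal L:\ell^2(w)\to\ell^2(\pi)$ by $(\mathcal Ld)_r=p_rd_r+q_rd_{r-1}$. The sum equals $2\|\tilde d\|_w^2-\|\mathcal L\tilde d\|_\pi^2$. Since $\mathcal L\mathcal L^\dagger=1+P$ and $\mathcal L\tilde d$ is orthogonal to the constants, it is at least $(1-\mu)\|\tilde d\|_w^2$. Equation (28) thus implies
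$$\langle\gamma d^2\rangle_w\le(1-\mu)\langle d\rangle_w^2 . \tag{29}$$

By (26), $f_{r-1}f_{r+2}\le\big[1-\frac2{r(r+1)}\big]w_r$. Hence $\gamma_r>0$ and
$$\frac{w_r}{\gamma_r}=\frac{w_r}2\,\frac{w_{r-1}+w_r+w_{r+1}+f_{r-1}f_{r+2}}{w_r-f_{r-1}f_{r+2}}\le\frac{r(r+1)}4(w_{r-1}+2w_r+w_{r+1})-\frac{w_r}2 .$$
The right-hand side sums to $\sum_rr(r+1)w_r$. With (29) and the Cauchy–Schwarz inequality, we get
$$\frac1{1-\mu}\le\langle1/\gamma\rangle_w\le\langle r(r+1)\rangle_w .$$

Now $w_r=f_r^2(1+1/r)\theta_r$. Dropping the nonincreasing factor $\theta_r$ can only raise the mean of an increasing function. Using also $\langle1/r\rangle\geq1/\langle r\rangle$ and (27),
$$\frac1{1-\mu}\le\frac{\langle(r+1)^2\rangle}{1+\langle1/r\rangle}\le\frac{(3b^2-1)^2}{b(3b-1)}\le3b^2+b-\frac53\le\frac{63}{20}\,b^2<\frac{32\,b^2}{\pi^2}=\frac8{K_1^2}.$$
So $\mu<1-K_1^2/8\le\cos(K_1/2)$, as required. By (5), $\lambda_2(E_*)\geq c\lambda_1^2$ for the whole class of interactions.

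It remains to show that $D>0$ at $K=K_*$ when $u(r)=U/r+O(r^{-2})$. Suppose that $S\equiv0$, and continue (23) to $Q=2iy$. Define $0<y_c<\kappa$ by
$$4\cosh y_c=E=4\cos(K/2)\cosh\kappa.$$
Let $\varphi(y)$ solve $(2\cosh y\,A+u)\varphi=E\varphi$ with $\varphi_0=0$ and $\varphi_1=1$. For large $r$,
$$f_r=Cr^\nu e^{-\kappa r}[1+O(1/r)],\qquad\varphi_r(y)=\mathrm{Re}\,[B\,e^{i\vartheta r}r^{i\xi}]+O(1/r). \tag{30}$$
Here $\nu=U/[4\cos(K/2)\sinh\kappa]>0$. The second formula holds uniformly for real $y$ near $\kappa$, with $4\cosh y\cos\vartheta=E$, with $\xi$ real, and with $B\neq0$ continuous in $y$. Both formulas follow by variation of constants (the discrete Levinson theorem [19]), since $r^{\pm\nu}e^{\mp\kappa r}$ and $e^{\pm i\vartheta r}r^{\pm i\xi}$ solve the respective recurrences up to a relative error $O(r^{-2})$.

Consider the overlap
$$Z(y)=\sum_r\varphi_r(y)\,f_r\cosh[(y+iK/2)r].$$
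It is analytic near the interval $[y_c,\kappa)$. Indeed, the limiting recurrence for $\varphi$ has characteristic roots of modulus one on that interval, so nearby $\varphi$ grows at an arbitrarily small exponential rate.

The function $S(2iy)$ is meromorphic near $[0,y_c)$. By (25), the resolvent in it has a simple pole whenever $1/(2\cosh y)$ is an eigenvalue of $\mathcal B$. The residue of $S$ there is a nonzero multiple of $|Z(y)|^2$. These points accumulate at $y_c$, so $S\equiv0$ forces $Z\equiv0$ on $[y_c,\kappa)$.

On the other hand, let $x=\kappa-y\downarrow0$, so that $\vartheta=K/2+O(x)$. Insert (30) into $Z$. The error terms contribute $O(x^{-\nu})$. So does the term oscillating as $e^{i(\vartheta+K/2)r}$, after summation by parts. Comparing the remaining sum with an integral, we obtain
$$Z(y)=\tfrac14C\bar B\,\Gamma(1+\nu-i\xi)\,[x+i(\vartheta-K/2)]^{-1-\nu+i\xi}+O(x^{-\nu}).$$
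This diverges like $x^{-1-\nu}$, a contradiction. Hence $D>0$, and (ii) is proved.

---

Finally we consider the spreading of a wave packet. The idea that bounded transfer matrices in a narrow energy window force transport comes from the random dimer model [20]. Our argument applies to the zero in (ii) and to the zero (24).

Let $\ell=\lceil W^{-4}\rceil$ and $|E-E_*|\le W$, so that $\Delta=O(W^2)$. Apply the construction above to the sample $-4\ell\le j\le M=4\ell$, and put $\tilde\Phi_j=\Phi_j\tau_j^{-1}$. By (12), $\tilde\Phi_j=\Psi+R^\dagger V_j\tilde\Phi_j$, and therefore
$$(1-R^\dagger V_M)(\tilde\Phi_M\tau_k-\Phi_k)=R^\dagger(V_M-V_k)\Phi_k .$$
Since $V_M-V_k$ is supported on $m>k$, the right-hand side is $O(W)$ in $\|\cdot\|_k^-$. With (11), this gives on the slice $m=k$
$$\|e^{\delta r}1_{m=k}(\tilde\Phi_M\tau_k-\Psi)\|\le CW.$$
Let $\phi$ be the first column of $\tilde\Phi_M\tau_0$. A matrix in $SU(1,1)$ has the same norm as its inverse, so (19) yields
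$$|\phi_{-1,0}|\geq c,\qquad\mathbb E\,\|e^{\delta r}1_{m=k}\,\phi\|^2\le C\quad(|k|\le3\ell). \tag{31}$$

Let $\Theta(m)$ equal $1$ for $|m|\le\ell$, vanish for $|m|\geq2\ell$, and be linear in between. Let $H=H_0+V$ carry the disorder of the whole chain. Put $G=(H-E-i\eta)^{-1}$ with $\eta=\eta_0/\ell$, where $\eta_0$ is a small constant. Then
$$\Theta\phi=G\big\{[H,\Theta]\phi-i\eta\,\Theta\phi+(V-V_M)\Theta\phi\big\}. \tag{32}$$
By (31), $\mathbb E\|[H,\Theta]\phi\|^2\le C/\ell$ and $\mathbb E\|\Theta\phi\|^2\le C\ell$. The last term in (32) is supported on $r>2\ell$ and is exponentially small in $\ell$. So is the part of $[H,\Theta]\phi$ with $r>\ell$. The rest of $[H,\Theta]\phi$ is supported on $|X|\geq\ell/2$.

We evaluate (32) on the initial state $\psi_0=|{-1},0\rangle$ and use that $G$ is a symmetric matrix of norm at most $1/\eta$. The Cauchy–Schwarz inequality gives
$$1\le\frac C\ell\,\mathbb E\|1_{|X|\geq\ell/2}\,G\psi_0\|^2+C\ell\eta^2\,\mathbb E\|G\psi_0\|^2. \tag{33}$$

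The last term is small after integration over the window $|E-E_*|\le W$. Indeed,
$$\eta\int dE\,\|G\psi_0\|^2\le CW^2\|(H-E_*-2iW)^{-1}\psi_0\|^2\le4CW^2\|(H_0-E_*-2iW)^{-1}\psi_0\|^2\le C'W.$$
The first inequality follows from the spectral theorem, the second from $\|V\|\le W$, and the third from the Fourier representation of $H_0$ and $v\neq0$.

We multiply (33) by $\eta_0=\eta\ell$ and integrate over the window. The left-hand side becomes $2\eta_0W$, and the last term becomes $O(\eta_0^2W)$. For small fixed $\eta_0$, Plancherel's theorem in time then gives
$$2\eta\int_0^\infty dt\,e^{-2\eta t}\,\mathbb E\,\mathrm{Prob}_t(|X|\geq\ell/2)=\frac\eta\pi\int_{-\infty}^\infty dE\;\mathbb E\|1_{|X|\geq\ell/2}\,G\psi_0\|^2\geq cW .$$
This is the first bound in (7). It implies $\sup_t\mathbb E\langle X^2\rangle_t\geq cW^{-7}$, which is the second.

---

In summary, the enhancement of the TIP localization length can survive the limit of infinite size. For the long-range interaction of Ref. [5], at $U=1$ or any other nonzero strength, $\lambda_2$ grows exactly as $\lambda_1^2$ at an energy $E_*$. By (5), any prescribed enhancement factor is exceeded for small $W$ on an energy interval around $E_*$ that does not depend on $W$. The effect is also seen in the spreading of a pair released on adjacent sites.

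The mechanism is destructive interference between the waves backscattered by the two bound particles. It differs from the mixing of localized product states proposed in Ref. [1], although the exponent is the same. Our results disprove the general conclusion of Ref. [5], but they do not conflict with its data at $E=0$. The exponent for unbound Hubbard pairs at the band center is not determined here.
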